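\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short universal-existential definition of the integers]
{A short universal-existential definition of the integers in the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Poonen's theorem that $\Z$ has a definition in $\Q$
with $2$ universal and then $7$ existential quantifiers.
Our formula needs only $3$ existential quantifiers,
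and without any change it defines the ring of integers of every number field.
The proof rests on Hensel's lemma and one application of the
Hasse--Minkowski theorem, and it treats all primes alike.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By the negative solution of Hilbert's tenth problem \cite{DPR,Mat},
the solvability of polynomial equations over $\Z$ is undecidable.
A definition of $\Z$ in $\Q$ carries this undecidability over to a fragment
of the theory of $\Q$, and the shape of the definition determines the fragment.
The first such definition is due to J.~Robinson \cite{Rob}.
Following G.~Cornelissen and K.~Zahidi \cite{CZ}, call a formula
a {\em $\Pi_2^+$-formula} if it consists of a block of universal quantifiers,
then a block of existential quantifiers,
then one polynomial equation with integer coefficients.

B.~Poonen \cite[Theorem~4.1]{Poo} defined $\Z$ in $\Q$ by a $\Pi_2^+$-formula
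with $2$ universal and $7$ existential quantifiers.
Building on an argument of K.~Eisentr\"ager \cite{Eis},
he writes an integer as a sum of two traces of norm-$1$ quaternions
and a correction term in $\{0,\ldots,2309\}$.
This requires an additive lemma over $\F_q$ for $q>11$,
proved by the Hasse bound for a curve of genus~$1$
and by exhaustion when $q<23$.
A second curve of genus~$1$ and some Hilbert symbols
then bring the number of existential quantifiers down to~$7$.
By passing through $23$rd roots of unity, he also obtains a $\Pi_2^+$-formula
that defines the ring of integers in all number fields \cite[Theorem~5.1]{Poo}.
J.~Koenigsmann \cite[Section~2, Step~1]{Koe} found a simpler formula over $\Q$
with the same numbers of quantifiers.
His proof avoids the correction term and the second curve,
but it keeps the additive lemma, and adds separate calculations
for the primes $p \le 11$, including $16$ cases for $p=2$.

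Other quantifier patterns are now known too.
Koenigsmann \cite{Koe} gave a universal definition of $\Z$,
as well as a universal-existential one with a single universal quantifier
and many existential ones.
N.~Daans \cite{Daa24} showed that $10$ quantifiers suffice
for a universal definition.
Preprints of 2026 give a negative answer to Hilbert's tenth problem over $\Q$
\cite{OAI}, an existential definition of $\Z$ \cite{BB},
and a universal definition with $3$ quantifiers \cite{Sun}.
The last two depend on the arithmetic of elliptic curves.
None of these results is used below.

\subsection{Results}
We prove that a rational number $t$ is an integer if and only if
\begin{equation}\label{E:formula}
(\forall a,b)(\exists x,y,z)\quad
x^2+axy-y^2 \;=\; 1+b\bigl(b+(a^2+4)^2\bigr)\,(z^2+azt-t^2)
\end{equation}
holds over $\Q$ (Theorem~\ref{T:Z}).
This contains Poonen's theorem, since unused quantifiers may be added,
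and it yields his undecidability result for families of morphisms
(Corollary~\ref{C:undecidable}).
In the last section we observe that \eqref{E:formula}
defines the ring of integers in every number field (Theorem~\ref{T:number fields}).

The plan of letting $a$ and $b$ parametrize quaternion algebras,
and of reading integrality off the elements of norm~$1$, is Poonen's.
The difference is that we prescribe a coordinate other than the trace.
Then one element is enough, so there is no additive lemma,
no approximation argument, and no exceptional prime;
see Remark~\ref{R:quaternions}.

Testing integrality by the values of a ternary quadratic form
goes back to Robinson \cite{Rob}.
Daans \cite[Section~4]{Daa24} used this method to define any finite intersection
of valuation rings of a global field with $3$ existential quantifiers,
given suitably chosen parameters.
Our form $x^2+axy-y^2$ is a rescaled version of the norm form of $X^2-X-a^2$,
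which appears in \cite{Daa21,Daa24}.
What is new here, to our knowledge, is the equation in \eqref{E:formula}
and the fact that for integral $t$ it is solvable for {\em all} values of the
parameters, so that they can be quantified with no side conditions.

\section{Quadratic forms}\label{S:forms}

Besides Hensel's lemma for simple roots, we use two standard facts
about a nondegenerate quadratic form $Q$ over a field of characteristic~$0$.
\begin{enumerate}
\item[(A)]
If $Q$ has a nontrivial zero $e$, then $Q$ takes every value.
(For $e'$ not orthogonal to $e$,
the polynomial $Q(\lambda e+e')$ has degree exactly $1$ in $\lambda$.)
\item[(B)]
(Hasse--Minkowski)
If the field is a number field $k$, and $r \in k$ is a value of $Q$
over every completion of $k$, then $r$ is a value of $Q$ over $k$.
See \cite[Chapter~IV, \S3.2]{Ser} for $k=\Q$,
and \cite[\S66]{OM} in general.
\end{enumerate}

Given elements $a,b,t$ of a field of characteristic~$0$, put
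\[
	F(x,y)=x^2+axy-y^2, \qquad d=a^2+4, \qquad c=b(b+d^2).
\]
Thus $d$ is the discriminant of $F$, and the equation in \eqref{E:formula} is
\begin{equation}\label{E:main}
	F(x,y)=1+c\,F(z,t).
\end{equation}
The substitution $w=z+at/2$ turns it into the equivalent equation
\begin{equation}\label{E:ternary}
	F(x,y)-cw^2=1-cdt^2/4.
\end{equation}
If $cd=0$, then $(x,y,w)=(1,0,0)$ is a solution.
If $cd \ne 0$, then the left side of \eqref{E:ternary}
is a nondegenerate quadratic form in $x,y,w$.

For the rest of this section, $K$ is a finite extension of $\Q_p$,
with normalized valuation $v$, valuation ring $\OO$, maximal ideal $\mm$,
and residue field $\F_q$.
(To define $\Z$ we need only $K=\Q_p$.)
Let $a,b,t \in K$, and let
\[
	N=\{F(x,y) : x,y \in K\}.
\]
The set $N$ is stable under multiplication by squares.

\begin{lemma}\label{L:values}
\hfill
\begin{enumerate}
\item[(i)] We have $1+d\mm \subseteq N$.
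\item[(ii)] If $v(d)<0$, then $N=K$.
\item[(iii)] If $v(d)=0$, then $\OO^\times \subseteq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $F(1+2u,au)=1+d(u+u^2)$,
and by Hensel's lemma every element of $\mm$ has the form $u+u^2$.

(ii) Here $\OO \subseteq 1+d\mm \subseteq N$,
and every element of $K$ is a square times an element of $\OO$.

(iii) Here $a \in \OO$, and $F$ modulo $\mm$ has nonzero discriminant.
So it is either a product of two independent linear forms
or the norm form of $\F_{q^2}/\F_q$.
In both cases it takes every value in $\F_q^\times$.
The partial derivatives $2x+ay$ and $ax-2y$ have determinant $-d$,
so their only common zero modulo $\mm$ is $(0,0)$.
Hence for each $e \in \OO^\times$, a solution of $F(x,y)=e$ modulo $\mm$
exists and lifts by Hensel's lemma.
\end{proof}

\begin{lemma}\label{L:solvable}
If $t \in \OO$, then \eqref{E:main} has a solution $(x,y,z) \in K^3$.
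\end{lemma}

\begin{proof}
We may assume that $cd \ne 0$.
If $c \in N$, then the left side of \eqref{E:ternary} has a zero with $w=1$,
and we are done by (A).

Suppose that $c \notin N$.
Then $v(d) \ge 0$ by Lemma~\ref{L:values}(ii).
Since $c=b^2\bigl(1+d\cdot(d/b)\bigr)$,
Lemma~\ref{L:values}(i) shows that $d/b \notin \mm$.
Thus $v(b) \ge v(d)$, and so
\[
	v(c)=v(b)+v(b+d^2) \ge 2v(d).
\]
By Lemma~\ref{L:values}(iii), $v(c)$ and $v(d)$ are not both $0$.
It follows that $v(c)>v(d)$.
Therefore
\[
	1+c\,F(0,t) \;=\; 1-ct^2 \;\in\; 1+d\mm \;\subseteq\; N,
\]
so \eqref{E:main} has a solution with $z=0$.
\end{proof}

\begin{lemma}\label{L:unsolvable}
There exists $\alpha \in \F_q$ with the following property:
if $a \in \OO$ reduces to $\alpha$, and $v(b)=1$, and $t \notin \OO$,
then \eqref{E:main} has no solution $(x,y,z) \in K^3$.
\end{lemma}

\begin{proof}
The map $\F_q^\times \to \F_q$ sending $r$ to $r^{-1}-r$
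takes at most $q-1$ values; let $\alpha$ be a value that it omits.
Then $X^2+\alpha X-1$ is irreducible over $\F_q$, hence separable.
So for $a$ and $b$ as in the statement, $v(d)=0$ and $v(c)=1$.
Also, $F$ has no nontrivial zero modulo $\mm$, so by scaling we get
\[
	v(F(x,y))=2\min\{v(x),v(y)\} \qquad \text{for all $x,y \in K$.}
\]
If $t \notin \OO$, then $c\,F(z,t)$ has odd negative valuation
for every $z \in K$, and hence so does $1+c\,F(z,t)$.
But no value of $F$ has odd valuation.
\end{proof}

\begin{remark}\label{R:quaternions}
Although the proofs do not use this, for $cd \ne 0$
the form $F(x,y)-c\,F(z,t)$ is the reduced norm of a quaternion algebra,
and \eqref{E:main} asks for an element of norm~$1$ with last coordinate~$t$.
At a ramified prime, the traces of elements of norm~$1$
miss about half of the residue classes,
which is why \cite{Poo} and \cite{Koe} must add two of them.
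The last coordinate, on the other hand, enters the norm multiplied by $c$.
The choice $c=b(b+d^2)$ forces $v(c)>v(d)$ at every ramified prime,
so an integral $t$ only perturbs the solution $F(1,0)=1$
within the range of Hensel's lemma.
\end{remark}

\section{The formula defines $\Z$}

\begin{theorem}\label{T:Z}
A rational number $t$ satisfies \eqref{E:formula} over $\Q$
if and only if $t \in \Z$.
Thus $\Z$ has a $\Pi_2^+$-definition in $\Q$
with $2$ universal and $3$ existential quantifiers.
\end{theorem}

\begin{proof}
Let $t \in \Z$ and $a,b \in \Q$.
To solve \eqref{E:main} over $\Q$, we may assume that $cd \ne 0$.
There is a solution over each $\Q_p$ by Lemma~\ref{L:solvable}.
There is one over $\R$, since every real number has the form
$F(x,0)=x^2$ or $F(0,y)=-y^2$.
Applying (B) to \eqref{E:ternary} gives a solution over $\Q$.

If $t \notin \Z$, choose a prime $p$ with $t \notin \Z_p$.
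Take $b=p$, and take $a \in \Z$ reducing to the element $\alpha \in \F_p$
of Lemma~\ref{L:unsolvable}.
Then \eqref{E:main} has no solution over $\Q_p$, so it has none over $\Q$.
\end{proof}

\begin{corollary}[Poonen]\label{C:undecidable}
Given morphisms $V \to W \to T$ of affine schemes of finite type over $\Q$,
it is undecidable whether the map of fibers $V_t(\Q) \to W_t(\Q)$
is surjective for some $t \in T(\Q)$.
\end{corollary}

\begin{proof}
Given $P \in \Z[t_1,\ldots,t_n]$, let $T \subseteq \Aff^n$ be its zero scheme,
and let $W=T \times \Aff^2$, with coordinates $a,b$ on the second factor.
Define $V \subseteq W \times \Aff^{3n}$ by the equations
$F(x_i,y_i)=1+c\,F(z_i,t_i)$ for $1 \le i \le n$.
By Theorem~\ref{T:Z}, the map of fibers over $t \in T(\Q)$ is surjective
exactly when $t \in \Z^n$.
So an algorithm would decide whether $P$ has an integer zero,
contrary to \cite{DPR,Mat}.
\end{proof}

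\section{The formula defines rings of integers}

\begin{theorem}\label{T:number fields}
Let $k$ be a number field, with ring of integers $\OO_k$.
An element $t \in k$ satisfies \eqref{E:formula} over $k$
if and only if $t \in \OO_k$.
\end{theorem}

\begin{proof}
Let $t \in \OO_k$ and $a,b \in k$; again we may assume that $cd \ne 0$.
Equation~\eqref{E:main} is solvable over each nonarchimedean completion
by Lemma~\ref{L:solvable}, and over each archimedean one
because every element of $\R$ or $\C$ has the form $x^2$ or $-y^2$.
By (B) applied to \eqref{E:ternary}, it is solvable over $k$.

If $t \notin \OO_k$, choose a finite place $v$ with $v(t)<0$.
Take $b \in k$ with $v(b)=1$, and take $a \in \OO_k$ reducing to the element
$\alpha$ given by Lemma~\ref{L:unsolvable} for $K=k_v$.
Then \eqref{E:main} has no solution over $k_v$, so it has none over $k$.
\end{proof}

\begin{thebibliography}{DPR61}

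\bibitem[BB26]{BB}
M.~Bhargava and A.~Burungale,
\emph{A Diophantine definition of $\Z$ in $\Q$},
preprint, 2026, arXiv:2611.16130.

\bibitem[CZ07]{CZ}
G.~Cornelissen and K.~Zahidi,
\emph{Elliptic divisibility sequences and undecidable problems about rational points},
J. reine angew. Math. \textbf{613} (2007), 1--33.

\bibitem[Daa21]{Daa21}
N.~Daans,
\emph{Universally defining finitely generated subrings of global fields},
Doc. Math. \textbf{26} (2021), 1851--1869.

\bibitem[Daa24]{Daa24}
N.~Daans,
\emph{Universally defining $\Z$ in $\Q$ with $10$ quantifiers},
J. London Math. Soc. \textbf{109} (2024), no.~2, e12864.

\bibitem[DPR61]{DPR}
M.~Davis, H.~Putnam, and J.~Robinson,
\emph{The decision problem for exponential diophantine equations},
Ann. of Math. (2) \textbf{74} (1961), 425--436.

\bibitem[Eis05]{Eis}
K.~Eisentr\"ager,
\emph{Integrality at a prime for global fields and the perfect closure
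of global fields of characteristic $p>2$},
J. Number Theory \textbf{114} (2005), no.~1, 170--181.

\bibitem[Koe16]{Koe}
J.~Koenigsmann,
\emph{Defining $\Z$ in $\Q$},
Ann. of Math. (2) \textbf{183} (2016), no.~1, 73--93.

\bibitem[Mat70]{Mat}
Ju.~V. Matijasevi\v{c},
\emph{The Diophantineness of enumerable sets},
Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem[O'M63]{OM}
O.~T. O'Meara,
\emph{Introduction to quadratic forms},
Grundlehren Math. Wiss., vol.~117, Springer, 1963.

\bibitem[Ope26]{OAI}
OpenAI,
\emph{Hilbert's tenth problem over the rational numbers},
preprint, September 2026, \url{github.com/openai/math}.

\bibitem[Poo09]{Poo}
B.~Poonen,
\emph{Characterizing integers among rational numbers with a
universal-existential formula},
Amer. J. Math. \textbf{131} (2009), no.~3, 675--682.
We refer to the version of March 2007, arXiv:math/0703907.

\bibitem[Rob49]{Rob}
J.~Robinson,
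\emph{Definability and decision problems in arithmetic},
J. Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem[Ser73]{Ser}
J.-P. Serre,
\emph{A course in arithmetic},
Graduate Texts in Mathematics, vol.~7, Springer, 1973.

\bibitem[Sun26]{Sun}
Z.-W. Sun,
\emph{Diophantine representations over global fields with three unknowns},
preprint, 2026, arXiv:2612.28072.

\end{thebibliography}
\end{document}
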